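\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Schauder estimates]{Sharp Schauder estimates for fully non-linear elliptic equations on compact almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global $C^{2,\alpha}$ estimates for concave elliptic equations with a $\mathcal C$-subsolution on compact almost Hermitian manifolds, under sharp regularity assumptions on the right-hand side. A $C^\alpha$ bound suffices for the Monge--Amp\`ere and Hessian equations, a Lipschitz bound for the Hessian quotient and deformed Hermitian--Yang--Mills equations, and a $C^{1,1}$ bound in general. These are cases of one scale of estimates, and examples show that no exponent in the scale can be lowered.
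\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,\chi,J)$ denotes a closed connected almost Hermitian manifold with $\dim_\R M=2n$. Fix a smooth real $(1,1)$-form $\omega$ and a smooth linear bundle map $Z$, possibly zero, from $T^*M$ to the real $(1,1)$-forms. To a function $u$ we associate
\[
\omega_u=\omega+\tfrac12(dJdu)^{(1,1)}+Z(du)
\]
and the vector $\mu(u)\in\R^n$ of eigenvalues of $\omega_u$ relative to $\chi$. The subject of this paper is the equation
\begin{equation}\label{eq}
F(\omega_u):=f(\mu(u))=h,\qquad \mu(u)\in\Gamma .
\end{equation}
Here $\Gamma\subset\R^n$ is an open convex symmetric set with $\Gamma+\Gamma_n\subset\Gamma$, where $\Gamma_n$ is the positive orthant, and $f$ is smooth and symmetric on $\Gamma$. We require that
\begin{enumerate}[(i)]
\item $f$ is concave and $f_i=\de f/\de\mu_i>0$ for every $i$;
\item $h$ takes its values in a compact interval $I\subset(\sup_{\de\Gamma}f,\sup_\Gamma f)$.
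\end{enumerate}
As usual, $\sup_{\de\Gamma}f$ is the supremum of the upper limits of $f$ at points of $\de\Gamma$.

Such equations go back to Caffarelli--Nirenberg--Spruck \cite{CNS}. Estimates in the presence of a subsolution were obtained by Guan \cite{Guan} on Riemannian manifolds and by Sz\'ekelyhidi \cite{Sz} on Hermitian manifolds. Chu--Huang--Zhang \cite[Theorem 1.1]{CHZ} proved the $C^{2,\alpha}$ estimate on almost Hermitian manifolds, and Huang--Zhang \cite{HZ} added the term $Z$. The general $C^{2,\alpha}$ estimates in \cite{Sz,CHZ,HZ} assume that $\Gamma$ is a cone and that $f(t\mu)\to\sup_\Gamma f$ as $t\to\infty$. Their proofs differentiate the equation twice, so the constants depend on $\|h\|_{C^2}$. Linear theory suggests that $\|h\|_{C^\alpha}$ might be enough.

For the Monge--Amp\`ere equation, the smooth theory is due to Yau \cite{Yau}, Tosatti--Weinkove \cite{TW} and Chu--Tosatti--Weinkove \cite{CTW} in the K\"ahler, Hermitian and almost Hermitian cases. Chen--Cheng \cite{ChCh} asked whether a $C^\alpha$ bound for $h$ suffices on K\"ahler manifolds, and Li--Wang--Zheng \cite{LWZ} recently proved that it does.

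For the complex Hessian equation, solved with smooth data in \cite{HMW,DK,Sz,CHZ}, the corresponding Schauder estimate was proved by Xu \cite{Xu} on K\"ahler manifolds and by Jin--Liu--Zhang \cite{JLZ} on Hermitian manifolds. The last result is the closest to ours. These proofs use an auxiliary parabolic flow and the integrability of $J$, and those of \cite{Xu,JLZ} use a strict concavity property of $\log\sigma_k$.

For the complex Hessian quotient and deformed Hermitian--Yang--Mills equations, we know of no general second order estimate that avoids second derivatives of $h$. In the real Euclidean setting, Lipschitz continuity has been identified as the threshold for interior estimates for certain quotient equations \cite{JiL,Quot}.

We show that the regularity needed for $h$ is governed by the rate at which ellipticity degenerates. For $0\le s<2$ consider the condition
\begin{equation}\tag{$E_s$}
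\min_i f_i(\mu)\ge c_0(1+|\mu|)^{-\frac{2}{2-s}}\quad\text{on } f^{-1}(I),\ \text{ for some } c_0>0 .
\end{equation}
Condition $(E_2)$ is empty. Let $\|h\|_{(s)}$ be the $C^{0,s}$ norm if $0<s\le1$, and the $C^{1,s-1}$ norm if $1<s\le2$. For $s=0$, fix a concave increasing modulus of continuity $\varpi$ with $\int_0^1\varpi(t)\,dt/t<\infty$, and let
\[
\|h\|_{(0)}=\sup|h|+\sup_{x\ne y}\frac{|h(x)-h(y)|}{\varpi(\operatorname{dist}(x,y))}.
\]

\begin{theorem}\label{main}
Let $0\le s\le2$ and $0<\alpha<1$. Assume {\rm(i)}, {\rm(ii)} and $(E_s)$, that $\|h\|_{(s)}<\infty$, and that \eqref{eq} has a $\mathcal C$-subsolution $\ul u$ (Definition \ref{defsub}). Then every solution $u\in C^{2,\alpha}(M)$ with $\sup_M(u-\ul u)=0$ satisfies $\|u\|_{C^2}\le C$. If $\alpha\le s$, then
\[
\|u\|_{C^{2,\alpha}}\le C .
\]
The constant depends on $h$ only through $\|h\|_{(s)}$, $I$ and the numbers $\delta,R$ in \eqref{sub}. Otherwise it depends only on $s$, $\alpha$, $\varpi$, $\ul u$, $\omega$, $Z$, $f$, $\Gamma$ and $(M,\chi,J)$.
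\end{theorem}

The case $s=2$ already contains \cite[Theorem 1.1]{CHZ}, without the cone and growth assumptions. The next two theorems cover the classical equations.

\begin{theorem}\label{garding}
Let $P$ be a non-constant symmetric homogeneous polynomial on $\R^n$, positive at $\one=(1,\dots,1)$ and hyperbolic in that direction, whose G\aa rding cone $\Gamma$ contains $\Gamma_n$. Suppose that the eigenvalues of $\omega$ lie in $\Gamma$. For $0<\alpha<1$ and $h\in C^\alpha(M)$, exactly one pair $(u,c)\in C^{2,\alpha}(M)\times\R$ satisfies
\[
P(\mu(u))=e^{h+c},\qquad\mu(u)\in\Gamma,\qquad\sup_Mu=0 .
\]
Moreover, $\|u\|_{C^{2,\alpha}}$ is bounded in terms of $\|h\|_{C^\alpha}$, and $\|u\|_{C^2}$ in terms of the Dini norm $\|h\|_{(0)}$.
\end{theorem}

The choice $P=\sigma_k$ extends \cite{LWZ,Xu,JLZ} to non-integrable $J$. The choice $P=\prod_k\sum_{i\ne k}\mu_i$ gives the Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions.

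\begin{theorem}\label{quotient}
Conditions {\rm(i)} and $(E_1)$ hold for
\begin{enumerate}[\rm(a)]
\item $f=\log(\sigma_k/\sigma_l)$ on the G\aa rding cone $\Gamma_k$ of $\sigma_k$, where $1\le l<k\le n$;
\item $f=-\exp(-A\sum\arctan\mu_i)$ on $\{\sum\arctan\mu_i>(n-2)\frac\pi2+\ve\}$, where $0<\ve<\pi$ and $A$ is large.
\end{enumerate}
Thus Theorem \ref{main} applies to the Hessian quotient and supercritical deformed Hermitian--Yang--Mills equations with Lipschitz $h$.

In case {\rm(a)}, suppose that $h$ is Lipschitz, that there is a $\mathcal C$-subsolution, and that $F(\omega_{\bar u})\le h$ for some smooth $\bar u$ with $\mu(\bar u)\in\Gamma_k$. Then $F(\omega_u)=h+c$, $\sup_Mu=0$ has a unique solution $(u,c)$ with $u\in\bigcap_{\alpha<1}C^{2,\alpha}(M)$.
\end{theorem}

The exponent $s$ in Theorem \ref{main} is optimal, even on a flat torus.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $0<s'<s\le2$. On $\Gamma_n$ put
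\[
f=-\sum_i\mu_i^{-\frac{s}{2-s}}\quad(s<2),\qquad f=-\sum_i\frac{e^{-\mu_i}}{\mu_i}\quad(s=2).
\]
If $s=1$, one may instead take any $f$ from Theorem \ref{quotient}. Then {\rm(i)} and $(E_s)$ hold. On a flat complex torus, with $Z=0$ and $\omega$ a constant multiple of $\chi$, there are smooth solutions $(u_\ve,h_\ve)$ of \eqref{eq} such that {\rm(ii)} holds with a fixed $I$, the function $0$ is a $\mathcal C$-subsolution with fixed $\delta,R$, and
\[
\sup_\ve\|h_\ve\|_{(s')}<\infty,\qquad\sup_M|\nabla^2u_\ve|\to\infty\quad\text{as }\ve\to0 .
\]
\end{theorem}

The two displayed operators satisfy all the structural assumptions of \cite{Sz,CHZ}. So in that class the plain Schauder estimate is false, and even a $C^{1,\alpha}$ bound for $h$ is insufficient. We do not claim that $(E_s)$ is necessary for each individual $f$. As in \cite{CHZ}, our constants are not explicit, since a compactness argument is used.

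Here is the idea of the proof. Following \cite{CTW,CHZ} we bound the real Hessian, but we never differentiate the equation. We maximize a weighted second divided difference of $u$ along short curves. Three-point maximum principles appear in Korevaar \cite{Kor} and Ishii--Lions \cite{IL}. Hung--Liu--Trudinger \cite{HLT} recently used one to obtain interior estimates in Euclidean domains with Dini right-hand side, and \cite{HLT2} treats the complex Monge--Amp\`ere equation in this way. The weight in our test function involves a fixed function uniformly close to $u$. This device is due to Guo--Song \cite{GS26}; see also \cite{Xu,JLZ} for the use of $C^0$ compactness.

Two further steps handle general $f$ and non-integrable $J$. First, we move the three points by a family of unitary maps and reparametrize the curve, in the spirit of Krylov's quasi-derivatives \cite{Kry}. An exact cancellation, \eqref{cancel} below, then replaces the analysis of third order terms in \cite{CHZ}, and no Liouville theorem is needed. Second, we introduce a length scale that varies over $M$. Above this scale the subsolution controls the second differences of $h$, and below it $(E_s)$ does. The variable scale is what allows us to reach the endpoint exponent.

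Section \ref{prelim} fixes notation. Section \ref{zero} contains the zero order estimate and the construction of the weight. The second order estimate is proved in Section \ref{second} and Theorem \ref{main} in Section \ref{proofmain}. Section \ref{appl} treats the applications and examples.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
Let $\la\cdot,\cdot\ra=\chi(\cdot,J\cdot)$, with Levi-Civita connection $\nabla$. We identify a real $(1,1)$-form $\phi$ with the symmetric $J$-linear endomorphism of $TM$ associated with $\phi(\cdot,J\cdot)$. Then
\[
\omega_u=\omega+(\nabla^2u)^J+\hat Z(\nabla u),\qquad X^J=\tfrac12(X-JXJ),
\]
where the smooth linear map $\hat Z$ collects $Z$ and the terms coming from $\nabla J$. All traces are real traces.

Let $u$ solve \eqref{eq}. At $x\in M$, split $T_xM$ into orthogonal complex eigenlines of $\omega_u$, and let $a$ act on the $i$-th line as multiplication by $\frac12f_i(\mu(u))$. Put
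\[
\cF=\tr a=\sum_if_i,\qquad f_{\min}=\min_if_i,\qquad|v|_a^2=\la av,v\ra .
\]
Then $a$ commutes with $J$ and $a\ge\frac12f_{\min}\mathrm{Id}$. The linearized operator is
\[
L\phi=\tr(a\nabla^2\phi)+\tr\big(a\hat Z(\nabla\phi)\big).
\]

The diagonal of a Hermitian matrix is a convex combination of permutations of its eigenvalues. Hence, by concavity, for any unitary map $U:T_xM\to T_yM$ and any $(1,1)$-form $X$ at $y$ with eigenvalues in $\Gamma$,
\begin{equation}\label{concave}
\tr(UaU^{-1}X)-F(X)\ge\tr\big(a\,\omega_u(x)\big)-h(x).
\end{equation}
In particular,
\begin{equation}\label{compare}
L(v-u)\ge F(\omega_v)-h\qquad\text{if }\mu(v)\in\Gamma .
\end{equation}

If $\bar\mu$ is the mean of the $\mu_i(u)$, then $f(\bar\mu\one)\ge h$. As $t\mapsto f(t\one)$ is concave and strictly increasing, $\bar\mu\ge-C$. Therefore
\begin{equation}\label{trace}
\Delta u+\la Y,\nabla u\ra\ge-C
\end{equation}
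for a fixed smooth vector field $Y$.

\subsection{$\mathcal C$-subsolution}
\begin{defn}[\cite{Sz}]\label{defsub}
A function $\ul u\in C^\infty(M)$ is a $\mathcal C$-subsolution if, for each $x\in M$, the level set $\{f=h(x)\}$ meets $\mu(\ul u)(x)+\Gamma_n$ in a bounded set.
\end{defn}

Equivalently, there are $\delta,R>0$ such that, on $M$ and for every standard basis vector $e_i$,
\begin{equation}\label{sub}
\mu(\ul u)-\delta\one+Re_i\in\Gamma,\qquad f\big(\mu(\ul u)-\delta\one+Re_i\big)\ge h+\delta .
\end{equation}
Indeed, \eqref{sub} implies the boundedness by monotonicity. Conversely, by (ii) the set $\{f\ge h(x)\}$ is closed in $\R^n$, it meets every ray in the direction $\one$, and $f=h(x)$ on its boundary. So the boundedness forces it to contain $\mu(\ul u)+\ve\one+Te_i$ for some $T$ and all $\ve>0$. Hence $f(\mu(\ul u)+(T+1)e_i)>h$ at $x$, and \eqref{sub} follows from the compactness of $M$.

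Until the end of Section \ref{proofmain} we absorb $\ul u$ into $\omega$, so that $\ul u=0$ and $\sup_Mu=0$. The following is a form of the inequalities in \cite{Guan,Sz}.

\begin{lemma}\label{lemsub}
We have $-Lu\ge\delta(1+\cF)-Rf_{\min}$.
\end{lemma}
\begin{proof}
Choose $i$ with $f_i=f_{\min}$. For any permutation $\lambda$ of the eigenvalues of $\omega$, concavity and \eqref{sub} give
\[
\delta\le\sum_jf_j(\lambda_j-\mu_j)-\delta\cF+Rf_{\min}.
\]
By averaging, this holds when $\lambda$ is the diagonal of $\omega$ in the eigenframe of $\omega_u$. The sum is then $-Lu$.
\end{proof}

\subsection{Divided differences}
Let $\vp[y_-,y_0,y_+]$ denote the second divided difference of a function $\vp$. For $p,q>0$,
\begin{equation}\label{dd}
\vp[-p,0,q]=\frac1{p+q}\left(\frac{\vp(q)-\vp(0)}q+\frac{\vp(-p)-\vp(0)}p\right).
\end{equation}
This is non-negative if $\vp$ has a minimum at $0$. If $\vp\in C^2$, then
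\begin{equation}\label{HG}
\vp[-p,0,q]=\iint_{t_1,t_2\ge0,\ t_1+t_2\le1}\vp''(t_1q-t_2p)\,dt_1dt_2,
\end{equation}
which extends the definition to $p,q\ge0$.

Let $\rho(t)=1+ct$ be positive on $[-p,q]$, and put $\tilde p=p/\rho(-p)$, $\tilde q=q/\rho(q)$ and $\Pi=\rho(-p)\rho(q)$. Then $\tilde p+\tilde q=(p+q)/\Pi$, and \eqref{dd} gives
\begin{equation}\label{mobius}
\begin{gathered}
\vp[-\tilde p,0,\tilde q]=\Pi\cdot\big(\rho(t)\,\vp(t/\rho(t))\big)[-p,0,q],\\
\tilde p\tilde q(\tilde p+\tilde q)=\Pi^{-2}pq(p+q).
\end{gathered}
\end{equation}

\section{Zero order estimate}\label{zero}

We start with a variant of the Alexandrov--Bakelman--Pucci argument of \cite{Bl} and \cite[Proposition 11]{Sz}.

\begin{lemma}\label{abp}
If $w\in C^2(M)$ satisfies $Lw\le-\delta\cF+Rf_{\min}$, then the set $\{w\le\min w+1\}$ has volume at least a uniform constant $c>0$.
\end{lemma}
\begin{proof}
Take a coordinate unit ball centered at a minimum point of $w$, and let $v=w+\ve|x|^2$. Let $\mathcal P$ be the set of points where $v$ has a supporting plane from below with slope at most $\ve/2$. Since $v\ge v(0)+\ve$ on the unit sphere, $Dv(\mathcal P)$ contains the open ball of radius $\ve/2$. Thus $\int_{\mathcal P}\det D^2v\ge c\ve^{2n}$.

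On $\mathcal P$ we have $D^2v\ge0$, $|Dw|\le C\ve$ and $w\le\min w+\ve$. Hence
\[
cf_{\min}|D^2v|-C\ve\cF\le Lw\le-\delta\cF+Rf_{\min}.
\]
Fixing $\ve\le\min(1,\delta/C)$, we get $|D^2v|\le C$ on $\mathcal P$. The volume bound follows.
\end{proof}

\begin{proposition}\label{c0}
We have $\|u\|_{L^\infty}\le C$. Moreover, let $(u_j,h_j)$ be normalized solutions with the same $I,\delta,R$, and let $h_j$ converge uniformly. Then a subsequence of $u_j$ converges uniformly.
\end{proposition}
\begin{proof}
By \eqref{trace}, the weak Harnack inequality \cite[Theorem 9.22]{GT} applies to $-u$ along a chain of balls. It gives $\int_M|u|^p\le C$ for some $p>0$. Lemmas \ref{lemsub} and \ref{abp} now bound $\min u$.

Multiplying \eqref{trace} by $u-\min u$ and integrating, we bound $\|\nabla u\|_{L^2}$. So we may assume that $u_j$ converges in $L^2$. Fix $m\ge1$ and set $w=u_j+m(u_j-u_k)$. For $j,k$ large we have $m|h_j-h_k|\le\delta$ and $\|w\|_{L^2}\le C$, with $C$ independent of $m$. By \eqref{compare} and Lemma \ref{lemsub}, $w$ satisfies the hypothesis of Lemma \ref{abp} for the linearization at $u_j$. Hence $w\ge-C$, and so $u_j-u_k\ge-C/m$. By symmetry, $u_j$ is uniformly Cauchy.
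\end{proof}

The next weight is modelled on that of Guo--Song \cite{GS26}.

\begin{proposition}\label{weight}
Let $u_j$ and $h_j$ be as above and converge uniformly, and let $K\ge1$. There is a constant $C'$, independent of $j$, with the following property. For $u=u_j$ with $j$ large, there are $\Psi\in C^2(M)$ and a splitting $\nabla\Psi=b_1+b_2$ such that
\begin{gather}
|\Psi|+|b_1|\le C',\qquad|\nabla\Psi|^2+|\nabla^2\Psi|\le C'(1+|\nabla u|^2+|\nabla^2u|),\label{w1}\\
L\Psi\ge K\big(1+\cF+\sqrt\cF\,|b_1|_a+|b_2|_a^2\big)-C'f_{\min}.\label{w2}
\end{gather}
\end{proposition}
\begin{proof}
Let $A=(K^2+K+1)/\delta$ and $E=e^{-Au}\ge1$. By Proposition \ref{c0}, there is a constant $B$, independent of $j$, with $B\ge K^2A^2E^2+K(AE+2)^2$. Fix $k$ so that $v=u_k$ satisfies $|u_j-v|\le1/B$ and $|h_j-h_k|\le\frac12$ for all $j\ge k$. Set
\[
\phi=B(v-u)+1\in[0,2],\qquad\Psi=E+\frac{\phi^2}{2B},
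\]
\[
b_1=-AE\nabla v,\qquad b_2=(AE+\phi)\nabla(v-u).
\]
Since $v$ is fixed, \eqref{w1} holds. Lemma \ref{lemsub} and \eqref{compare} give
\[
L\Psi\ge AE\delta(1+\cF)-AERf_{\min}+A^2E|\nabla u|_a^2-1+B|\nabla(v-u)|_a^2 .
\]
From $|b_1|_a\le AE(|\nabla u|_a+|\nabla(v-u)|_a)$ we get
\[
K\sqrt\cF\,|b_1|_a\le(K^2E+1)\cF+A^2E|\nabla u|_a^2+K^2A^2E^2|\nabla(v-u)|_a^2 .
\]
The choices of $A$ and $B$ now yield \eqref{w2}.
\end{proof}

\section{Second order estimate}\label{second}

\begin{theorem}\label{c2}
Under the hypotheses of Theorem \ref{main}, $\sup_M|\nabla^2u|\le C$.
\end{theorem}

Suppose not. Then there are solutions $(u_j,h_j)$ with the same $I,\delta,R$, with $\|h_j\|_{(s)}$ bounded, and with
\[
N:=1+\sup_M|\nabla^2u_j|\to\infty .
\]
By Arzel\`a--Ascoli and Proposition \ref{c0}, we may assume that $h_j$ and $u_j$ converge uniformly. We drop the index $j$.

Three parameters $K\ge1$, $r_0\in(0,1]$ and $m\ge0$ will be fixed in Section \ref{finish}, and $j$ is always taken large depending on them. Constants $C,c$ are independent of $j,K,r_0,m$. Constants $C',c'$ may depend on $K$, but not on $j,r_0,m$. The symbol $o(1)$ refers to $j\to\infty$.

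Let $\Psi$ be given by Proposition \ref{weight}. Interpolation along geodesics and \eqref{w1} give
\begin{equation}\label{interp}
|\nabla u|\le C\sqrt N,\qquad|\nabla\Psi|\le C'\sqrt N,\qquad|\nabla^2\Psi|\le C'N .
\end{equation}
Let $\lambda_1$ be the largest eigenvalue of $\nabla^2u$, and put
\[
H(x)=e^{-\Psi(x)}\max_M\big(e^\Psi\lambda_1\big).
\]
By \eqref{trace} we have $|\nabla^2u|\le C\max(\lambda_1,0)+C\sqrt N$. Also $\lambda_1\le H$. Therefore
\begin{equation}\label{H}
c'N\le H\le C'N,\qquad1+|\mu(u)|\le CH .
\end{equation}

Put $\kappa=1/(2-s)$ if $s<2$, and $\kappa=1$ if $s=2$. Fix $\nu>0$ with
\[
\nu<\alpha,\qquad\nu\kappa<\tfrac18,\qquad\nu\le s\ \text{ if } s>0 .
\]
If $s>0$, set $\varpi(t)=t^s$ and $m=0$. In all cases define
\[
r(x)=r_0H(x)^{-\kappa},\qquad\Theta(t)=m\int_0^t\varpi(t')\,\frac{dt'}{t'} .
\]

\subsection{The test function}
Given $x\in M$ and $\xi,\eta\in T_xM$ with $\xi\ne0$, let $\gamma$ be the curve with
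\begin{equation}\label{curve}
\gamma(0)=x,\qquad\dot\gamma(0)=\xi,\qquad\nabla_t\dot\gamma(0)=\eta,\qquad\nabla_t\nabla_t\dot\gamma\equiv0 .
\end{equation}
It exists for all $t$ and depends smoothly on its data. This class of curves is preserved by affine changes of $t$. For $p,q\ge0$ put
\[
D=(u\circ\gamma)[-p,0,q],\qquad V=pq(p+q).
\]
Where $D>0$, define
\[
Q=\log\frac D{|\xi|^2}-N^{-\frac18}\frac{|\eta|^2}{|\xi|^4}+\Psi(x)+\log\left(1+\Big(\frac{|\xi|V^{1/3}}{r(x)}\Big)^{\nu}\right)+\Theta\big(|\xi|V^{1/3}\big).
\]
This function is invariant under $(\xi,\eta,p,q)\mapsto(c\xi,c^2\eta,p/c,q/c)$ for $c>0$.

Maximize $Q$ over the compact set where $|\xi|=1$, $|\eta|\le1$ and $p+q\le1$, with $Q=-\infty$ where $D\le0$. From now on $(x,\xi,\eta,p,q)$ denotes a maximum point, and $\gamma$, $D$, $V$, $H$, $r$, $a$, $b_1$, $b_2$ are taken there. Write
\[
\ell=p+q,\qquad d=\min(p,q),\qquad\text{so that}\quad d\le V^{1/3}\le\ell .
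\]

\begin{lemma}\label{maxpt}
We have $p,q>0$ and
\[
D\ge N^{7/8},\qquad\ell\le CN^{-3/8},\qquad|\eta|\le CN^{-1/4},\qquad D\ge\frac{cH}{1+(\ell/r)^\nu}.
\]
\end{lemma}
\begin{proof}
Testing with $p=q=0$ and $\eta=0$ shows that $\max e^Q\ge\frac12\max(e^\Psi\lambda_1)$. Hence
\[
D\ge\frac{He^{-\Theta(\ell)}}{2(1+(\ell/r)^\nu)} .
\]
By \eqref{H} and $\nu\kappa<\frac18$, this gives $D\ge N^{7/8}$. By \eqref{dd} and \eqref{interp}, $D\ell\le C\sqrt N$, which bounds $\ell$. In particular $\Theta(\ell)=o(1)$, and the last inequality follows.

Let $D_0$ be the value of $D$ when $\eta$ is replaced by $0$. The two curves are at distance at most $C|\eta|t^2$ at time $t$. So $D_0\ge D-C|\eta|\sqrt N$ by \eqref{dd}. Maximality gives $D_0\le D(1-\frac12N^{-1/8}|\eta|^2)$. Thus $|\eta|\le CN^{5/8}/D\le CN^{-1/4}$.

Finally, suppose $V=0$, and add $\ve>0$ to both $p$ and $q$. For fixed $j$, \eqref{HG} shows that $\log D$ changes by $O(\ve^\alpha)$. The fourth term of $Q$ increases by at least a positive multiple of $\ve^\nu$. Since $\nu<\alpha$, this contradicts maximality.
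\end{proof}

By scale invariance, $Q$ therefore has an unconstrained local maximum. Its last two terms are convex functions of $\log(|\xi|^3V/r^3)$ and of $\log(|\xi|^3V)$, respectively. At the maximum point their slopes are
\[
\beta_1=\frac\nu3\cdot\frac{(V^{1/3}/r)^\nu}{1+(V^{1/3}/r)^\nu},\qquad\beta_2=\frac m3\,\varpi(V^{1/3}).
\]
Replace these two functions by their tangent lines, and note that $\log r-\kappa\Psi$ is constant on $M$. It follows that
\begin{equation}\label{Qhat}
\hat Q=\log D-(2-3\beta)\log|\xi|-N^{-\frac18}\frac{|\eta|^2}{|\xi|^4}+\beta\log V+\vartheta\Psi
\end{equation}
has a local maximum at the same point. Here $\beta$ and $\vartheta$ are the constants
\[
\beta=\beta_1+\beta_2\in(0,\tfrac13],\qquad\vartheta=1-3\kappa\beta_1\in[\tfrac12,1].
\]

\subsection{A family of curves}
We now vary the maximum point with a parameter $z\in T_xM$. Let $b_1^\perp$ be the component of $b_1$ orthogonal to $\xi$ and $J\xi$. Put
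\[
w=\frac{\vartheta}{2-3\beta}\,b_1^\perp,\qquad\Omega z=\la w,z\ra\xi+\la Jw,z\ra J\xi-\la\xi,z\ra w-\la J\xi,z\ra Jw .
\]
Then $\Omega$ is skew and commutes with $J$, and $\Omega^T\xi=w$. Since $a$ commutes with $J$,
\begin{equation}\label{cancel}
\|\Omega\|_a^2:=\tr(\Omega a\Omega^T)=2|\Omega^T\xi|_a^2+2|w|^2|\xi|_a^2 .
\end{equation}
Moreover,
\begin{equation}\label{perp}
|b_1-b_1^\perp|_a\le2|b_1||\xi|_a,\qquad\|\Omega\|_a\le C\big(|b_1|_a+|b_1||\xi|_a\big).
\end{equation}

Let $P_t$ be parallel transport along $\gamma$ for the unitary connection $\nabla-\frac12J\nabla J$. Set
\[
U_t=P_te^{t\Omega},\qquad a_t=U_taU_t^{-1}.
\]
Then $U_t:T_xM\to T_{\gamma(t)}M$ is unitary, and $\dot U:=\nabla_tU_t|_{t=0}=\Omega+S$ with $|S|\le C$.

Let $\Lambda\ge1$ be a constant depending on $K$, to be fixed in Proposition \ref{lower}. Define vector fields $T_t$ and $Y_t$ along $\gamma$ by
\[
\la T_t,\cdot\,\ra=\tr\big(a_t\hat Z(\cdot)\big),\qquad\cF\,Y_t=T_t-2\Lambda t\,U_ta\xi ,
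\]
and put
\[
\Sigma(z,t)=\exp_{\gamma(t)}\big(U_tz+\tfrac12|z|^2Y_t\big),\qquad\rho(z,t)=1+\Lambda t\la z,\xi\ra .
\]
Let $\gamma_z$ be the curve \eqref{curve} with data
\[
x(z)=\Sigma(z,0),\quad\xi(z)=\de_t\Sigma(z,0),\quad\eta(z)=\nabla_t\de_t\Sigma(z,0)+2\Lambda\la z,\xi\ra\,\xi(z).
\]
Then $\gamma_0=\gamma$. The map $\tilde\Sigma(z,t)=\gamma_z(t/\rho(z,t))$ agrees with $\Sigma$ at $z=0$, and for each $z$ the two maps have the same $2$-jet in $t$ at $t=0$. Since $|\Omega|\le C'$ and $|a|\le\cF$, the derivatives of $\Sigma$ and $\tilde\Sigma$ of any fixed order are bounded by $C'$ for $|z|+|t|\le c'$.

Evaluate $\hat Q$ at $\big(x(z),\xi(z),\eta(z),p/\rho(z,-p),q/\rho(z,q)\big)$. The resulting $C^2$ function $\hat Q(z)$ has a local maximum at $z=0$. By \eqref{mobius},
\begin{equation}\label{Qz}
\hat Q(z)=\log G(z)-(2-3\beta)\log|\xi(z)|+\vartheta\Psi(x(z))+\mathcal R(z),
\end{equation}
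where
\begin{align*}
G(z)&=\big(\rho\cdot u\circ\tilde\Sigma\big)(z,\cdot)[-p,0,q],\\
\mathcal R(z)&=(1-2\beta)\log\big(\rho(z,-p)\rho(z,q)\big)-N^{-\frac18}\frac{|\eta(z)|^2}{|\xi(z)|^4}+\text{const}.
\end{align*}
Note that $G(0)=D$. The first and second derivatives of $\mathcal R$ at $0$ are $o(1)$.

In normal coordinates at $x$, the first and second $z$-derivatives of $\tilde\Sigma-\Sigma$ at $z=0$ are bounded by $C'|t|^3$. So those of $\rho\cdot(u\circ\tilde\Sigma-u\circ\Sigma)$ are bounded by $C'N|t|^3$. By \eqref{dd}, their divided differences are at most $C'N\ell$, which is $o(1)D$ by Lemma \ref{maxpt}. Hence
\begin{equation}\label{Gzz}
\de_z^2G(0)=\big(\de_z^2(\rho\cdot u\circ\Sigma)\big)(0,\cdot)[-p,0,q]+o(1)D .
\end{equation}

\subsection{Lower bound for $\Delta_a\hat Q$}
Write $\Delta_a=a^{ij}\de_{z_i}\de_{z_j}|_{z=0}$, in an orthonormal basis of $T_xM$.

\begin{proposition}\label{lower}
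There is a constant $K_0$, independent of $r_0$ and $m$, such that for $K\ge K_0$ and a suitable $\Lambda$,
\[
\Delta_a\hat Q\ge\frac K2+\frac{(h\circ\gamma)[-p,0,q]}D .
\]
\end{proposition}
\begin{proof}
We estimate the terms of \eqref{Qz} in turn.

\smallskip\noindent
{\bf Step 1.} {\it The terms $G$ and $\Psi$.} By the choice of $Y_t$,
\[
\Delta_a(\rho\cdot u\circ\Sigma)=\tr(a_t\nabla^2u)+\la\cF Y_t+2\Lambda tU_ta\xi,\nabla u\ra=\tr(a_t\omega_u)-\tr(a_t\omega),
\]
where the tensors are evaluated at $\gamma(t)$. By \eqref{concave}, the function $\tr(a_t\omega_u)-h(\gamma(t))$ has a minimum at $t=0$. The second derivative of $\tr(a_t\omega)$ is bounded by $C'\cF$. Thus \eqref{Gzz} gives
\begin{equation}\label{s1}
\frac{\Delta_aG}D\ge\frac{(h\circ\gamma)[-p,0,q]}D-o(1)\cF .
\end{equation}
Since $\cF Y_0=T_0$, we also have $\Delta_a\Psi(x(z))=L\Psi$.

\smallskip\noindent
{\bf Step 2.} {\it The term $\log|\xi(z)|$.} Let $\dot Y$ and $\dot T$ denote covariant derivatives at $t=0$. Along the geodesic with initial velocity $z+\frac12|z|^2Y_0$, take the Jacobi field with initial value $\xi$ and initial derivative $\dot Uz+\frac12|z|^2\dot Y$. Its value at time one is $\xi(z)$. Hence
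\[
|\xi(z)|^2=\big|\xi+\dot Uz+\tfrac12|z|^2\dot Y\big|^2-\la\mathrm{Rm}(\xi,z)z,\xi\ra+O(|z|^3).
\]
It follows that $\nabla_z\log|\xi(z)|=w+S^T\xi$ at $z=0$, and that
\[
\Delta_a\log|\xi(z)|\le\tr(\dot Ua\dot U^T)-2|\dot U^T\xi|_a^2+\la\dot T,\xi\ra-2\Lambda|\xi|_a^2+C\cF .
\]
By Cauchy--Schwarz, replacing $\dot U$ by $\Omega$ in the first two terms costs at most $C\cF+C\sqrt\cF\|\Omega\|_a$. The same bound holds for $|\dot T|$, because $\nabla_ta_t|_{t=0}=\dot Ua-a\dot U$. Now \eqref{cancel} and \eqref{perp} give
\begin{equation}\label{s2}
\Delta_a\log|\xi(z)|\le C\cF+C\sqrt\cF\,|b_1|_a+\big(C|b_1|^2-2\Lambda\big)|\xi|_a^2 .
\end{equation}

\smallskip\noindent
{\bf Step 3.} {\it The gradient of $G$.} At $z=0$ we have $\nabla_z\hat Q=0$. By the choice of $w$, this reads
\[
\nabla_z\log G=\vartheta(b_1^\perp-b_1)-\vartheta b_2+(2-3\beta)S^T\xi+o(1).
\]
So, by \eqref{perp},
\begin{equation}\label{s3}
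|\nabla_z\log G|_a^2\le C\big(\cF+|b_2|_a^2+|b_1|^2|\xi|_a^2\big).
\end{equation}

Combining \eqref{s1}--\eqref{s3} and using $1\le2-3\beta\le2$, we obtain
\begin{align*}
\Delta_a\hat Q\ge{}&\frac{(h\circ\gamma)[-p,0,q]}D+\vartheta L\Psi-C_1\big(\cF+\sqrt\cF\,|b_1|_a+|b_2|_a^2\big)\\
&+\big(2\Lambda-C_1|b_1|^2\big)|\xi|_a^2 ,
\end{align*}
with $C_1$ independent of $K$ and $\Lambda$. Take $K_0=2C_1$ and apply \eqref{w2}. Since $|b_1|\le C'$ and $f_{\min}\le2|\xi|_a^2$, a large $\Lambda$ absorbs the remaining terms $C_1|b_1|^2|\xi|_a^2$ and $C'f_{\min}$.
\end{proof}

\subsection{Upper bound for $\Delta_a\hat Q$}
\begin{proposition}\label{upper}
We have
\[
\Delta_a\hat Q\le-\frac{f_{\min}}{2d^2}\Big(\frac\beta2-C'\big(d\sqrt N+d^2N\big)\Big)_+ .
\]
\end{proposition}
\begin{proof}
The Hessian of $\hat Q(z)$ at $0$ is non-positive, and $a\ge\frac12f_{\min}\,\xi\otimes\xi$. Hence
\[
\Delta_a\hat Q\le\tfrac12f_{\min}\,\de_\xi^2\hat Q\le0,
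\]
where $\de_\xi$ is the $z$-derivative in the direction $\xi$. It remains to bound $\de_\xi^2\hat Q$.

Let $\vp=u\circ\gamma$. Then
\begin{align*}
\de_\xi^2(\rho\cdot u\circ\Sigma)(0,t)&=\nabla^2u(U_t\xi,U_t\xi)+\la Y_t+2\Lambda tU_t\xi,\nabla u\ra,\\
\vp''(t)&=\nabla^2u(\dot\gamma,\dot\gamma)+\la\nabla_t\dot\gamma,\nabla u\ra .
\end{align*}
As $|U_t\xi-\dot\gamma|\le C'|t|$, the difference $k(t)$ of these two functions satisfies $|k(t)-k(0)|\le C'N|t|$. So $|k[-p,0,q]|\le C'N/\ell\le C'D\sqrt N/d$. By \eqref{Qz}, \eqref{Gzz} and \eqref{interp},
\begin{equation}\label{u1}
\de_\xi^2\hat Q\le\frac{\vp''[-p,0,q]}D+C'\Big(\frac{\sqrt N}d+N\Big).
\end{equation}

Now we use a second variation, in which the three points slide along $\gamma$. For $y=(y_-,y_0,y_+)$ near $(-p,0,q)$, evaluate \eqref{Qhat} at
\[
\big(\gamma(y_0),\ \dot\gamma(y_0),\ \nabla_t\dot\gamma(y_0),\ y_0-y_-,\ y_+-y_0\big).
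\]
The result is $\log\vp[y]+\beta\log V(y)+\theta(y_0)$, where
\[
V(y)=(y_0-y_-)(y_+-y_0)(y_+-y_-),\qquad|\theta'|^2+|\theta''|\le C'N .
\]
Therefore the function
\[
V\vp[y]=(y_+-y_0)\vp(y_-)-(y_+-y_-)\vp(y_0)+(y_0-y_-)\vp(y_+)
\]
is touched from above at $(-p,0,q)$ by a positive multiple of $V^{1-\beta}e^{-\theta}$. Its Laplacian in $\R^3$ is $V\vp''[y]$, and $V$ is harmonic. Comparing Laplacians gives
\[
\frac{\vp''[-p,0,q]}D\le-\beta(1-\beta)|\nabla_y\log V|^2-2(1-\beta)\theta'\de_{y_0}\log V+(\theta')^2-\theta'' .
\]
Here $\nabla_y\log V=(-\frac1p-\frac1\ell,\ \frac1p-\frac1q,\ \frac1q+\frac1\ell)$. The right-hand side is thus at most $-\beta/(2d^2)+C'(\sqrt N/d+N)$. Together with \eqref{u1}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{c2}}\label{finish}
If $s=2$, then $|(h\circ\gamma)[-p,0,q]|\le C$. Propositions \ref{lower} and \ref{upper} with $K=K_0$ give $K_0/2\le C/D=o(1)$, a contradiction.

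Let $s<2$. By \eqref{dd}, $|(h\circ\gamma)[-p,0,q]|$ is at most $C\varpi(d)/(d\ell)$ if $s\le1$, and at most $C\ell^{s-2}$ if $s>1$. Since $\nu\le\min(1,2-s)$, in both cases it is at most $C\varpi(d)d^{-2}(d/\ell)^\nu$. Put $\tau=d/r$. Lemma \ref{maxpt} and the two propositions give, for $K\ge K_0$,
\begin{equation}\label{key}
\frac K2+\frac{f_{\min}}{2d^2}\Big(\frac\beta2-C'\big(d\sqrt N+d^2N\big)\Big)_+\le\frac{C_2\,\varpi(d)}{Hd^2}\,(1+\tau^\nu).
\end{equation}
Recall that $H=(r_0/r)^{2-s}$. By $(E_s)$ and \eqref{H}, we have $f_{\min}\ge c(r/r_0)^2$.

\smallskip\noindent
{\bf Case 1.} $\tau\ge1$. Since $\nu\le2-s$, \eqref{key} implies
\begin{equation}\label{case1}
K\le4C_2\,r_0^{s-2}\,\varpi(d)\,d^{-s}.
\end{equation}

\noindent
{\bf Case 2.} $\tau<1$. Then $\beta\ge\beta_1\ge\frac\nu6\tau^\nu$. Also $d\sqrt N\le C'r_0N^{\frac12-\kappa}\tau$. Hence
\begin{equation}\label{small}
C'\big(d\sqrt N+d^2N\big)\le\beta/4 .
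\end{equation}
For $s>0$ this holds for large $j$, because $\kappa>\frac12$. For $s=0$ it holds once $r_0$ is small depending on $K$. Now \eqref{key} yields $f_{\min}\beta\le16C_2\varpi(d)/H$, and so
\begin{equation}\label{case2}
\beta\le C_3\,\varpi(d)\,(r_0/r)^s .
\end{equation}

The constants $C_2$ and $C_3$ do not depend on $K$, $r_0$ or $m$. We now fix these parameters.

If $s>0$, then \eqref{case2} gives $\frac\nu6\tau^\nu\le C_3r_0^s\tau^s\le C_3r_0^s\tau^\nu$. Choose $r_0$ with $C_3r_0^s<\nu/6$, which excludes Case 2. Then choose $K\ge K_0$ with $K>4C_2r_0^{s-2}$, which excludes Case 1.

If $s=0$, take $m=3C_3$ and $K=K_0$, and then take $r_0$ small enough for \eqref{small}. Since $\beta>\beta_2\ge C_3\varpi(d)$, Case 2 is excluded. Since $d=o(1)$, the right-hand side of \eqref{case1} is $o(1)$, and Case 1 is excluded too. This contradiction proves the theorem. \qed

\begin{remark}
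For $s=2$ the proof uses only \eqref{sub} and $\|h\|_{C^{1,1}}$, and not the gap between $\inf h$ and $\sup_{\de\Gamma}f$. It therefore also gives an almost Hermitian version of the degenerate Hessian estimate of Chu--McCleerey \cite{CM}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The $C^2$ bound follows from Proposition \ref{c0} and Theorem \ref{c2}. Let $\alpha\le s$, so that $h$ is bounded in $C^\alpha$. The remaining step is known (compare \cite{TWWY,Chu}), and we include a short argument for our setting.

By (ii) and the $C^2$ bound, the matrices of $\omega_u$ in unitary frames lie in a fixed compact set $\mathcal E$ of $J$-linear symmetric matrices with eigenvalues in $\Gamma$. For any real symmetric matrix $X$ put
\[
\tilde F(X)=\min_{X_0\in\mathcal E}\big\{F(X_0)+\tr\big(a(X_0)(X-X_0)\big)\big\}.
\]
This operator is concave and uniformly elliptic. By \eqref{concave}, it equals $F(X^J)$ whenever $X^J\in\mathcal E$. In a coordinate ball with a smooth unitary frame $E(x)$, the equation becomes
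\[
\tilde F\big(E^TD^2u\,E+B(x)\big)=h(x),
\]
where $B$ has bounded Lipschitz norm. The Evans--Krylov and Caffarelli estimates \cite[Theorems 6.6 and 8.1]{CC} bound $\|u\|_{C^{2,\alpha'}}$ for some uniform $\alpha'\in(0,\alpha)$.

For small $y$, subtract the original equation from its translate by $y$. The difference $v=u(\cdot+y)-u$ solves a linear uniformly elliptic equation with coefficients bounded in $C^{\alpha'}$. The right-hand side has $C^{\alpha'}$ norm at most $C|y|^{\alpha-\alpha'}$, and $|v|\le C|y|$. The linear Schauder estimate gives $[D^2v]_{\alpha'}\le C|y|^{\alpha-\alpha'}$ on a smaller ball. Hence
\[
|D^2u(x+y)-2D^2u(x)+D^2u(x-y)|\le C|y|^\alpha .
\]
Since $\alpha<1$, this second difference bound controls $D^2u$ in $C^\alpha$. \qed

\section{Proofs of Theorems \ref{garding}, \ref{quotient} and \ref{sharp}}\label{appl}

\subsection{The structural conditions}
Let $P$ be as in Theorem \ref{garding}, and let $f=\log P$. By G\aa rding \cite{Ga}, $\Gamma$ is convex, $f$ is concave, and for $\mu\in\Gamma$ there are real $\rho_j$ with
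\[
P(\mu+te_i)=P(\mu)\prod_j(1+t\rho_j).
\]
The $\rho_j$ are non-negative, because $\mu+te_i\in\Gamma$ for $t\ge0$. Averaging over permutations shows that $\sigma_1>0$ on $\Gamma$. So $\mu-\sigma_1(\mu)e_i\notin\Gamma$, and some $\rho_j$ is at least $1/\sigma_1(\mu)$. Thus
\begin{equation}\label{ga}
\de_i\log P\ge1/\sigma_1,\qquad P(\mu+te_i)\to\infty\quad\text{as }t\to\infty .
\end{equation}
This proves (i) and $(E_s)$ for every $s\ge0$. It also shows that $0$ is a $\mathcal C$-subsolution, with $\delta,R$ depending on $h$ only through $\sup h$.

Next let $f=\log(\sigma_k/\sigma_l)$. Its concavity on $\Gamma_k$ is classical, and $f\to-\infty$ at $\de\Gamma_k$ by Maclaurin's inequality; see \cite{Sp}. Put $q_j=\sigma_j/\sigma_{j-1}$, and let $s_j$ be the $j$-th symmetric function of $\mu$ with $\mu_i$ omitted. Newton's inequality gives $s_js_{j-2}\le\frac{j-1}js_{j-1}^2$. With \eqref{ga} for $P=\sigma_j$, we get for $2\le j\le k$
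\[
\de_iq_j=\frac{s_{j-1}^2-s_js_{j-2}}{\sigma_{j-1}^2}\ge\frac{q_j^2}j(\de_i\log\sigma_j)^2\ge\frac{q_j^2}{j\sigma_1^2}.
\]
We have $f=\sum_{j=l+1}^k\log q_j$, and $q_{l+1}\ge ce^{f/(k-l)}$ by the Newton--Maclaurin inequalities. Hence
\[
f_i\ge\de_i\log q_{l+1}\ge c\,e^{f/(k-l)}\sigma_1^{-2},
\]
which gives $(E_1)$.

In case (b) of Theorem \ref{quotient}, the domain is convex by \cite{Yuan}, and $f$ is concave for large $A$ by \cite{CPW}. Here $f_i=A|f|/(1+\mu_i^2)$, so $(E_1)$ holds.

\subsection{Existence and uniqueness}
We treat Theorem \ref{garding} and Theorem \ref{quotient}(a) together, using the continuity path of \cite{GS24}. In the first case, add a constant to $h$ so that $\bar u=0$ satisfies $F(\omega_{\bar u})\le h$. In both cases put $h_0=F(\omega_{\bar u})$, and consider
\[
F(\omega_{u_t})=(1-t)h_0+th+c_t,\qquad(u_t,c_t)\in C^{2,\alpha}(M)\times\R .
\]
This is solved at $t=0$ by $(\bar u,0)$.

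The map $(\psi,c)\mapsto L\psi-c$ from $\{\psi\in C^{2,\alpha}:\int\psi=0\}\times\R$ to $C^\alpha$ has index zero. It is injective by the strong maximum principle. So the set of solvable $t$ is open.

Evaluating the equation at the extrema of $u_t-\bar u$ gives $-\sup(h-h_0)\le c_t\le0$. The right-hand sides are therefore bounded below and do not exceed $h$. So (ii) and \eqref{sub} hold uniformly in $t$. Theorem \ref{main}, with $s=\alpha$ or $s=1$ respectively, shows that the set of solvable $t$ is closed.

Given two solutions, evaluation at the extrema of their difference shows that the constants agree. Then \eqref{compare} and the strong maximum principle show that the difference is constant. The estimates in Theorem \ref{garding} are the cases $s=\alpha$ and $s=0$ of Theorem \ref{main}. This proves Theorems \ref{garding} and \ref{quotient}. \qed

\subsection{The examples}
We prove Theorem \ref{sharp}. Conditions (i) and $(E_s)$ are immediate for the two displayed operators. If $s=2$, keep $f$ and replace $s$ by any number in $(s',2)$. So we may assume $s<2$, and we put $p=s/(2-s)$.

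Fix $\lambda>0$ with $\frac\lambda2\one\in\Gamma$. For each operator in the theorem we have $f(\frac\lambda2\one)>\sup_{\de\Gamma}f$, and
\[
f(t,\mu,\lambda,\dots,\lambda)=\Phi(t^{-p},\mu)\qquad\text{for }t,\mu\ge\lambda/2,
\]
where $\Phi(y,\mu)$ is smooth up to $y=0$ and $\de_\mu\Phi(0,\lambda)>0$. For $\sigma_k/\sigma_l$ this uses $l\ge1$.

On the torus take $\chi=\sqrt{-1}\sum dz_j\wedge d\bar z_j$ and $\omega=\lambda\chi$. Choose an integer $m\ge2$ with $b:=s-2/m>s'$. Let $\zeta(z_1,z_2)$ be a cutoff function with small support, equal to $1$ near the origin. For small $\theta,\ve>0$ set
\[
\varrho=\big(|z_1|^2+|z_2|^{2m}+\ve^2\big)^{1/2},\qquad u_\ve=\theta\zeta\cdot\big(\varrho^s-2|z_1|^2-2|z_2|^2\big).
\]
We suppress the variables $z_3,\dots,z_n$. Write $\phi=O_2(\varrho^c)$ if $|D^k\phi|\le C\varrho^{c-k}$ for $k\le2$ near the origin, uniformly in $\ve$.

The function $\psi=\varrho^s$ is plurisubharmonic, since $\log\varrho$ is. By weighted homogeneity in $(z_1,z_2,\ve)$, each $z_1$-derivative of $\psi$ costs a factor $\varrho^{-1}$ and each $z_2$-derivative a factor $\varrho^{-1/m}$. Also $\psi_{1\bar1}\ge\frac{s^2}4\varrho^{s-2}$. So the trace $T$ and the determinant $\mathcal D$ of $(\psi_{j\bar k})_{j,k\le2}$ satisfy
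\[
T\ge c\varrho^{s-2},\qquad T=O_2(\varrho^{s-2}),\qquad\mathcal D/T^2=O_2(\varrho^{2-2/m}).
\]
Fix a small ball $B$ about the origin, independent of $\theta$ and $\ve$, on which $\zeta=1$. On $B$, the eigenvalues $n_1=\frac T2\big(1+\sqrt{1-4\mathcal D/T^2}\big)$ and $n_2=\mathcal D/n_1$ satisfy
\[
n_1\ge c\varrho^{s-2},\qquad n_1=O_2(\varrho^{s-2}),\qquad n_2=O_2(\varrho^b),\qquad0\le n_2\le1 .
\]
The eigenvalues of $\omega_{u_\ve}$ on $B$ are $\mu_i=\lambda-2\theta+\theta n_i$ for $i=1,2$, and $\lambda$ otherwise. Outside $B$, the derivatives of $u_\ve$ of any fixed order are at most $C\theta$.

Fix $\theta$ small. Then $\omega_{u_\ve}\ge\frac\lambda2\chi$, so $h_\ve:=F(\omega_{u_\ve})$ is smooth and at least $f(\frac\lambda2\one)$. Moreover,
\[
h_\ve\le\max\big\{\Phi(0,\lambda-\theta),\ f\big((\lambda+C\theta)\one\big)\big\}<\Phi(0,\lambda)=\lim_{R\to\infty}f(\lambda\one+Re_1).
\]
So (ii) and \eqref{sub} hold uniformly in $\ve$, with $\ul u=0$.

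On $B$ we have $\mu_1^{-p}=O_2(\varrho^s)$, because $(2-s)p=s$. Therefore
\[
h_\ve-\Phi(0,\lambda-2\theta)=O_2(\varrho^b).
\]
Since $\varrho$ is uniformly Lipschitz, this bounds $\|h_\ve\|_{(b)}$. Indeed, for two points $x,y$ one uses the derivative bounds if $|x-y|\le c\varrho(x)$, and otherwise the pointwise bound on the function (if $b\le1$) or on its gradient (if $b>1$). Hence $\|h_\ve\|_{(s')}$ is bounded. At the origin, however, $\mu_1\ge c\theta\ve^{s-2}\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{Bl} B\l ocki, Z. {\em On uniform estimate in Calabi--Yau theorem}, Sci. China Ser. A {\bf 48} (2005), suppl., 244--247.

\bibitem{CC} Caffarelli, L., Cabr\'e, X. {\em Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CNS} Caffarelli, L., Nirenberg, L., Spruck, J. {\em The Dirichlet problem for nonlinear second-order elliptic equations, III}, Acta Math. {\bf 155} (1985), 261--301.

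\bibitem{ChCh} Chen, X., Cheng, J. {\em Gradient estimate for complex Monge--Amp\`ere equation with continuous right hand side}, arXiv:2201.13330.

\bibitem{Chu} Chu, J. {\em $C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry}, Calc. Var. Partial Differential Equations {\bf 55} (2016).

\bibitem{CHZ} Chu, J., Huang, L., Zhang, J. {\em Fully non-linear elliptic equations on compact almost Hermitian manifolds}, arXiv preprint, September 2021.

\bibitem{CM} Chu, J., McCleerey, N. {\em Fully non-linear degenerate elliptic equations in complex geometry}, J. Funct. Anal. {\bf 281} (2021), Paper No. 109176.

\bibitem{CTW} Chu, J., Tosatti, V., Weinkove, B. {\em The Monge--Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. {\bf 21} (2019), 1949--1984.

\bibitem{CPW} Collins, T., Picard, S., Wu, X. {\em Concavity of the Lagrangian phase operator and applications}, Calc. Var. Partial Differential Equations {\bf 56} (2017), Paper No. 89.

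\bibitem{DK} Dinew, S., Ko\l odziej, S. {\em Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. {\bf 139} (2017), 403--415.

\bibitem{Ga} G\aa rding, L. {\em An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem{GT} Gilbarg, D., Trudinger, N. {\em Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Guan} Guan, B. {\em Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. {\bf 163} (2014), 1491--1524.

\bibitem{GS24} Guo, B., Song, J. {\em Sup-slopes and sub-solutions for fully nonlinear elliptic equations}, arXiv:2405.03074.

\bibitem{GS26} Guo, B., Song, J. {\em Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{HMW} Hou, Z., Ma, X.-N., Wu, D. {\em A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. {\bf 17} (2010), 547--561.

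\bibitem{HZ} Huang, L., Zhang, J. {\em Fully nonlinear elliptic equations with gradient terms on compact almost Hermitian manifolds}, arXiv:2112.02919.

\bibitem{HLT} Hung, J.-Y., Liu, J., Trudinger, N. {\em A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem{IL} Ishii, H., Lions, P.-L. {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{JiL} Ji, K., Liang, L. {\em Interior Hessian estimates for semi-convex solutions of the $\sigma_2/\sigma_1$ equation with Lipschitz right-hand sides}, arXiv:2608.24530.

\bibitem{JLZ} Jin, X., Liu, J., Zhang, X. {\em Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on compact Hermitian manifolds}, arXiv:2612.15060.

\bibitem{Kor} Korevaar, N. {\em Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. {\bf 32} (1983), 603--614.

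\bibitem{Kry} Krylov, N. V. {\em Smoothness of the value function for a controlled diffusion process in a domain}, Math. USSR-Izv. {\bf 34} (1990), 65--95.

\bibitem{LWZ} Li, H., Wang, B., Zheng, K. {\em Global $C^{2,\alpha}$ estimate for complex Monge--Amp\`ere equations on compact K\"ahler manifolds}, arXiv:2610.14870.

\bibitem{Sp} Spruck, J. {\em Geometric aspects of the theory of fully nonlinear elliptic equations}, Global theory of minimal surfaces, Amer. Math. Soc., 2005, 283--309.

\bibitem{Sz} Sz\'ekelyhidi, G. {\em Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. {\bf 109} (2018), 337--378.

\bibitem{TWWY} Tosatti, V., Wang, Y., Weinkove, B., Yang, X. {\em $C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 431--453.

\bibitem{TW} Tosatti, V., Weinkove, B. {\em The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. {\bf 23} (2010), 1187--1195.

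\bibitem{Xu} Xu, Y. {\em Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on K\"ahler manifolds}, arXiv:2611.30954.

\bibitem{Yau} Yau, S.-T. {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\bibitem{Yuan} Yuan, Y. {\em Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. {\bf 134} (2006), 1355--1358.

\bibitem{HLT2} {\em A new approach to interior estimates for fully nonlinear elliptic equations, II: Complex Monge--Amp\`ere equations}, preprint, arXiv:2612.40295.

\bibitem{Quot} {\em Interior estimates for inhomogeneous Hessian quotient equations}, preprint, arXiv:2612.24198.

\end{thebibliography}
\end{document}
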